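\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\cR{\mathcal R}
\def\cK{\mathcal K}
\def\bx{{\bf x}}
\def\bN{{\bf N}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\ii{{\rm i}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\title{The exact rate of Gaussian approximation for lattice points in a parallelepiped}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\cR$ be the lattice point remainder of a totally real algebraic lattice $\Gamma\subset\RR^s$ in a box with an arbitrary centre and sides $\theta_1N_1,\dots,\theta_sN_s$, where $\theta$ is uniform in $[0,1]^s$. Put $N=N_1\cdots N_s$. Levin proved that $\cR$ is asymptotically normal, with rate $O((\log N)^{-1/15})$. We show that the exact order of the rate, uniformly in the centre, is $(\log N)^{-1}$ for $s=2$ and $(\log N)^{-2}$ for every $s\ge3$, and we find the main term of the error. For $s=2$ and $s\ge6$ the same holds for all admissible lattices. For admissible lattices with $s=3,4,5$ we obtain the rate $(\log N)^{-(s-1)/2+o(1)}$.
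\end{abstract}

\noindent Key words: lattice point problem, admissible lattice, totally real field, central limit theorem, Edgeworth expansion.\\
2020 Mathematics Subject Classification. Primary 11P21, 11K38. Secondary 60F05.

\section{Introduction.}

{\bf 1.1. Preliminaries.}
Beck showed that the discrepancy of the sequence $\{k\sqrt2\}$, $k\le N$, has Gaussian fluctuations of size $\sqrt{\log N}$ when the parameters of the count are random (see [Be2], and [BU] for badly approximable rotations). Levin [Le1] proved an $s$-dimensional theorem of this kind for lattices coming from totally real fields, with error $O((\log N)^{-1/15})$. He used martingale approximation, the $S$-unit theorem and linear forms in logarithms. Later he obtained central limit theorems for Hammersley point sets [Le2] and digital nets [Le3]. An extension to admissible lattices was announced in [Le1]. We know of no published proof of it, and of no improvement of the exponent $1/15$.

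In this paper we determine the true rate in Levin's theorem in every dimension, and we prove the theorem for all admissible lattices.

\medskip\noindent{\bf 1.2. Lattice points.}
Let $s\ge2$. For $\gamma\in\RR^s$ put $\Nm\gamma=\gamma_1\cdots\gamma_s$. A dot denotes the coordinatewise product. A lattice $\Gamma\subset\RR^s$ is {\it admissible} if $|\Nm\gamma|$ is bounded away from zero on $\Gamma\setminus\{0\}$. By Mahler's criterion this means that the orbit of $\Gamma$ under the diagonal matrices of determinant one is relatively compact. So the dual lattice $\Gamma^\perp$ is admissible as well (see also [Skr]).

We call $\Gamma$ {\it algebraic} if $\Gamma=\{(\beta^{(1)},\dots,\beta^{(s)}):\beta\in M\}$, where $M$ is a full module in a totally real field $\cK$ of degree $s$ and $\beta^{(i)}$ are the conjugates of $\beta$. Such a lattice is admissible, and $\Gamma^\perp$ comes from the dual module $M^\perp$ [BS]. We call an admissible lattice {\it regular} if it is algebraic or $s=2$.

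Let $\bN=(N_1,\dots,N_s)$, $N_i>0$, $N=N_1\cdots N_s$, $n=[\log_2N]+1$ and $\bx\in\RR^s$. For $\theta$ uniformly distributed in $[0,1]^s$ put
\[
\cR=\#\Big(\Gamma\cap\big(\theta\cdot\bN\cdot[-\tfrac12,\tfrac12)^s+\bx\big)\Big)-\frac{\theta_1\cdots\theta_sN}{\det\Gamma},
\]
\[
\sigma^2=\E\cR^2,\qquad \varkappa=\frac{\E\cR^4}{\sigma^4}-3,\qquad
\Delta(\bN,\bx)=\sup_t|\P(\cR<t\sigma)-\Phi(t)|,
\]
where $\Phi$ is the standard normal distribution function. In this notation, Theorem 1 of [Le1] gives $\sigma\asymp n^{(s-1)/2}$ and $\sup_\bx\Delta(\bN,\bx)\ll n^{-1/15}$ for algebraic $\Gamma$.

Throughout, $N$ is sufficiently large. The constants $c,C>0$ and the implied constants may depend on $\Gamma$ and on parameters called fixed, but not on $\bx$, $\bN$ or $\theta$.

\medskip\noindent{\bf 1.3. Statement of the results.} Put
\[
\delta=\begin{cases}n^{-1},&s=2,\\ n^{-2},&s\ge3,\end{cases}
\qquad\qquad
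\eta=\begin{cases}0,&\Gamma\text{ regular},\\ n^{-(s-1)/2},&\text{otherwise}.\end{cases}
\]

\begin{theorem}
Let $\Gamma$ be an algebraic lattice of any dimension $s\ge2$, or any admissible lattice with $s=2$ or $s\ge6$. Then
\[
\sup_\bx\Delta(\bN,\bx)\asymp\delta .
\]
For $s\ge4$ we have $\Delta(\bN,\bx)\asymp n^{-2}$ for every $\bx$. The lower bounds remain true under any other centring and scaling of $\cR$ depending on $\bN$ and $\bx$.
\end{theorem}

\begin{theorem}
For every admissible lattice, $\sigma\asymp n^{(s-1)/2}$, $\varkappa\ll(\delta+\eta)\ln^Cn$ and
\[
\sup_{t,\bx}\Big|\P(\cR<t\sigma)-\Phi(t)+\frac{\varkappa}{24}(t^3-3t)\Phi'(t)\Big|\ll(\delta^{3/2}+\eta)\ln^Cn .
\]
\end{theorem}

For boxes centred at the origin and $s\ge4$, the main term depends only on the dimension.

\begin{theorem}
Let $\Gamma$ be algebraic, $s\ge4$ and $\bx=0$. Then, uniformly in $t$,
\[
\P(\cR<t\sigma)=\Phi(t)-\frac{s(s-1)^2}{8\ln^2N}\,(t^3-3t)\Phi'(t)+o\Big(\frac1{\ln^2N}\Big).
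\]
\end{theorem}

\noindent{\bf Remark.} Theorem 1 leaves out only non-algebraic admissible lattices with $s=3,4,5$. For these, Theorem 2 gives $\Delta\ll n^{-(s-1)/2}\ln^Cn$, and we do not determine the exact order. Informally, the rate stops at $n^{-2}$ because, given the rough size of the box, the variance is proportional to $\ln^{s-1}(\theta_1\cdots\theta_sN)$. Thus $\cR$ resembles a mixture of normal laws whose variances have relative spread $1/n$.

\medskip
We start from the Fourier expansion and the dyadic boxes of [Skr] and [Le1], but we use no martingale limit theorem. We estimate Hermite moments of $\cR$ (\S\S2.4--2.5) and then its characteristic function in three ranges (\S2.6). The lower bounds come from the fourth cumulant (\S2.8).

\section{Proofs of theorems}

{\bf 2.1. The dual lattice.}
Put $d=s-1$, $L=\ln n$ and $\Lambda=\pi\bN\cdot\Gamma^\perp$. Then $\det\Lambda\asymp N$ and, for some $c_0=c_0(\Gamma)>0$,
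\begin{equation}\label{adm}
|\Nm\gamma|\ge c_0N\qquad(\gamma\in\Lambda\setminus\{0\}).
\end{equation}
For $\gamma\in\Lambda\setminus\{0\}$ let
\[
m_i(\gamma)=\log_2|\gamma_i|,\qquad w(\gamma)=\frac{c_0N}{|\Nm\gamma|}\le1,\qquad \ell(\gamma)=1-\log_2w(\gamma),
\]
so that $\sum_im_i(\gamma)=n+\ell(\gamma)+O(1)$. We call $m(\gamma)\in\RR^s$ the {\it position} of $\gamma$. Distances and diameters always refer to positions, in the maximum norm. A {\it $D$-cell} is the set of $\gamma$ with $m(\gamma)\in D(\alpha+[0,1)^s)$ for a given $\alpha\in\ZZ^s$. The {\it weight} of a tuple $(\gamma^1,\dots,\gamma^q)$ is $\prod_jw(\gamma^j)$, and the weight of a set is the sum of the weights of its elements.

\begin{lemma}\label{basic}
{\rm(a)} Every $1$-cell has weight $O(1)$.

{\rm(b)} If $\gamma^1,\dots,\gamma^q\in\Lambda\setminus\{0\}$ have diameter at most $D$ and sum $\zeta\ne0$, then for all $i$
\[
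|m_i(\zeta)-m_i(\gamma^1)|\le s(D+\log_2q)+\ell(\gamma^1).
\]

{\rm(c)} If $\alpha,y\in\RR^s$ and $\sum\alpha_i=n$, there is $\gamma\in\Lambda$ with $\gamma_1>0$, $m(\gamma)=\alpha+O(1)$ and $|\cos\langle\gamma,y\rangle|\ge1/2$.
\end{lemma}

\begin{proof}
(a) A nonempty $1$-cell lies in $2^s$ boxes of some volume $V\gg N$, and its points have weight $O(N/V)$. Cut these into $O(V/N)$ boxes of volume less than $c_0N$. By \eqref{adm}, each contains at most one point.

(b) We have $m_k(\zeta)\le m_k(\gamma^1)+D+\log_2q$ for all $k$, while $\sum_km_k(\zeta)\ge\sum_km_k(\gamma^1)-\ell(\gamma^1)$ by \eqref{adm}.

(c) We argue as in [Le1, Lemma 12]. Minkowski's theorem gives $\gamma\neq0$ with $|\gamma_i|\ll2^{\alpha_i}$, and then $m(\gamma)=\alpha+O(1)$ by \eqref{adm}. One of $\pm\gamma,\pm2\gamma$ has the remaining properties.
\end{proof}

Let $A=2^{s+6}$, $B=n^A$ and
\[
G=\{\gamma\in\Lambda:\ \gamma_1>0,\ \ w(\gamma)\ge1/B,\ \ |\gamma_i|\ge1/B\ \ (1\le i\le s)\}.
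\]
On $G$ we have $\ell\ll L$, $\sum m_i=n+O(L)$ and $-O(L)\le m_i\le n+O(L)$. So $G$ meets $O(Ln^d)$ $1$-cells. By Lemma \ref{basic}(a), for all $i,k$ and $l\ge0$,
\begin{equation}\label{row}
\sum_{\gamma\in G,\ [m_i(\gamma)]=k,\ \ell(\gamma)\ge l}w(\gamma)^2\ll2^{-l}n^{d-1}.
\end{equation}
By Lemma \ref{basic}(b), for distinct $\gamma,\gamma'\in G$,
\begin{equation}\label{sep}
\big||\gamma_i|-|\gamma'_i|\big|\le2^{-g}|\gamma_i|\quad\Longrightarrow\quad {\rm dist}(\gamma,\gamma')\ge(g-\ell(\gamma))/s-1 .
\end{equation}

\medskip\noindent{\bf 2.2. Diophantine inequalities.}
The first result below is a consequence of the subspace theorem, and its constant is ineffective. See [BV] for a related application to multiple mixing.

\begin{known}[{[Ev, Theorem 2]}, for the infinite places]
Fix a totally real field $\cK$, $q\ge1$ and $\epsilon>0$. If $\beta_1,\dots,\beta_q$ are integers of $\cK$ and no nonempty subsum of them vanishes, then for each $i$
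\[
|\beta_1^{(i)}+\dots+\beta_q^{(i)}|\prod_j|N_{\cK/\mathbb Q}(\beta_j)|\gg\max_j|\beta_j^{(i)}|\,\Big(\max_{j,k}|\beta_j^{(k)}|\Big)^{-\epsilon}.
\]
\end{known}

\begin{known}[{[BW]}]
Fix $k$ and a real number field. Let $\alpha_1,\dots,\alpha_k$ be positive elements of it with logarithmic heights at most $h_1,\dots,h_k$, where $h_j\ge1$. Let $b_j\in\ZZ$, $|b_j|\le b$, $b\ge3$. Then $|\alpha_1^{b_1}\cdots\alpha_k^{b_k}-1|$ is either $0$ or at least $\exp(-Ch_1\cdots h_k\ln b)$.
\end{known}

\begin{lemma}\label{sums}
Let $\Gamma$ be regular and $q$ fixed. Let $\gamma^1,\dots,\gamma^q\in\Lambda\setminus\{0\}$ have diameter $D$ and sum $\zeta$, and let $\ell=\max_j\ell(\gamma^j)$.

{\rm(a)} If no nonempty subsum vanishes, then $m_i(\zeta)\ge\max_jm_i(\gamma^j)-D/(4s)-O(\ell)$ for all $i$.

{\rm(b)} If $\zeta=0$ and no proper nonempty subsum vanishes, then $D\ll\ell$.
\end{lemma}

\begin{proof}
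(a) Let $\Gamma$ be algebraic. After clearing a fixed denominator, the $\gamma^j$ correspond to integers $\beta_j\in\cK$ of norm $O(2^\ell)$. By Dirichlet's theorem we may multiply them by a common unit so that the conjugates of $\beta_1$ have comparable absolute values. Then $|\beta_j^{(k)}|\ll2^{D+\ell}$ for all $j,k$. Apply Theorem A with $\epsilon=1/(4s)$.

Let $s=2$. Order the vectors by decreasing $m_i$ and put $g_k=m_i(\gamma^1)-m_i(\gamma^k)$. The first $k$ vectors have diameter at most $g_k+\ell$. So $m_i(\gamma^1+\dots+\gamma^k)\ge m_i(\gamma^1)-C(g_k+\ell)$ by Lemma \ref{basic}(b). Take the least $k$ such that $k=q$ or $g_{k+1}>C(g_k+\ell)+\log_2(2q)$. Then $g_k\ll\ell$, and the later vectors cancel at most half of the $i$th coordinate of this partial sum.

(b) Each $-\gamma^j$ is the sum of the other vectors, so (a) gives $D\le D/(4s)+O(\ell)$.
\end{proof}

\begin{lemma}\label{baker}
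Let $\Gamma$ be algebraic, let $\gamma\ne\gamma'$ in $G$ have distance $D$, and let $\ell=\max(\ell(\gamma),\ell(\gamma'))$. Then
$\big||\gamma_i|-|\gamma'_i|\big|\ge|\gamma_i|\exp(-C\ell\ln(D+\ell+3))$.
\end{lemma}

\begin{proof}
This is the argument of [Le1, Lemma 3]. Balancing $\gamma$ and $\gamma'$ by units, we write $|\gamma'_i/\gamma_i|=|\beta^{(i)}|\prod_{j\le d}|\varepsilon_j^{(i)}|^{b_j}\neq1$. Here $\varepsilon_j$ are fundamental units, $\beta\in\cK$ has height $O(\ell)$, and $b_j\ll D+\ell$. Apply Theorem B.
\end{proof}

\medskip\noindent{\bf 2.3. Poisson summation formula.}
Put $y_i=2x_i/N_i$ and
\[
b_\gamma=\frac{2N}{\det\Gamma\,\Nm\gamma},\quad a_\gamma=b_\gamma\cos\langle\gamma,y\rangle,\quad
X_\gamma(\theta)=\prod_{i=1}^s\sin(\gamma_i\theta_i),\quad F=\sum_{\gamma\in G}a_\gamma X_\gamma .
\]
Then $|b_\gamma|\asymp w(\gamma)$ and $F\ll n^s$. By Lemma \ref{basic}(c) and \eqref{row}, $\sum_Ga_\gamma^2\asymp n^d$.

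\begin{lemma}\label{poisson}
$\E|\cR-F(\theta)|^4\ll n^{4s}/B$.
\end{lemma}

\begin{proof}
Let $\omega$ be a smooth even probability density supported in $[-1,1]$, with characteristic function $\hat\omega$, and let $\tau=N^{-6}$. Let $\cR_\tau$ be the average of $\cR$ over the shifts $y\mapsto y+\tau z$ with density $\prod\omega(z_i)$. Only $O(N)$ points of $\Gamma$ can lie in any of these boxes, and each is affected by the shifts with probability $O(\tau)$. Hence $\E|\cR-\cR_\tau|^4\ll N^5\tau=1/N$. Poisson summation gives
\[
\cR_\tau=\sum_{\gamma\in\Lambda,\ \gamma_1>0}a_\gamma X_\gamma(\theta)\prod_i\hat\omega(\tau\gamma_i).
\]
The general term is $O\big(w(\gamma)\prod_i\min(1,|\gamma_i|,|\tau\gamma_i|^{-1})\big)$. Summing over $1$-cells, we see that $\cR_\tau\ll n^s$, and that the terms with some $|\gamma_i|\notin[1/B,N^7]$ contribute $O(n^s/B)$. On $G$ we have $\prod\hat\omega(\tau\gamma_i)=1+O(1/N)$.

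The remaining $\gamma$ have $w(\gamma)<1/B$ and total weight $O(n^s)$. Expand their sines into exponentials. For fixed signs $\epsilon_i$ and $\gamma\ne\gamma'$ we have, as in [Le1, Lemma 6],
\[
\Big|\E\exp\Big(\ii\sum_i\epsilon_i(\gamma_i-\gamma'_i)\theta_i\Big)\Big|\le\frac{2^s}{|\Nm(\gamma-\gamma')|}\ll\frac1N .
\]
So their sum has mean square $O(n^s/B+n^{2s}/N)$. Thus $\E|\cR_\tau-F|^2\ll n^{2s}/B$, and the lemma follows from $\cR_\tau-F\ll n^s$.
\end{proof}

Let $\xi_1,\dots,\xi_{2s}$ be independent of each other and of $\theta$, with a fixed Schwartz density whose characteristic function vanishes outside $[-1,1]$. Write $\xi=(\xi_1,\dots,\xi_s)$. The laws of $\theta+h\xi$ and $\theta$ differ by $O(h)$ in total variation. Put $\tilde\theta=\theta+\xi/B$ and $\tilde F=F(\tilde\theta)$. The characteristic function of $\tilde\theta_i$ vanishes outside $[-B,B]$, and Lemma \ref{poisson} gives
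\begin{equation}\label{approx}
\E\cR^k=\E\tilde F^k+O(n^{-10})\quad(k=2,4),\qquad \E e^{\ii u\cR}=\E e^{\ii u\tilde F}+O(|u|n^{-10}).
\end{equation}

\medskip\noindent{\bf 2.4. Lacunary sums.}
This subsection and Lemmas \ref{allr} and \ref{small} use only \eqref{adm}, and they hold for any fixed $A>0$. With a view to Lemma \ref{middle}, we work with $2s$ variables.

Let $\mu_B$ be the probability measure on $\RR$ with characteristic function $\max(0,1-|\lambda|/(2B))$. This function is nonnegative, is at least $1/2$ on $[-B,B]$, and vanishes outside $[-2B,2B]$. Let $p$ be even, $2\le p\le L^4$, and let $\|\cdot\|_p$ be the norm of $L^p(\mu_B^{\otimes2s})$. The next lemma is a form of the Littlewood--Paley inequality.

\begin{lemma}\label{LP}
Let $D\ge1$ and $I\subset\{1,\dots,2s\}$. Let $f_\alpha$, $\alpha\in\ZZ^I$, be finitely many trigonometric polynomials. Suppose that every frequency $\lambda$ of $f_\alpha$ satisfies $\log_2(B+|\lambda_i|)=\alpha_iD+O(D+L)$ for $i\in I$. Then $\|\sum f_\alpha\|_p^2\le L^C\sum\|f_\alpha\|_p^2$.
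\end{lemma}

\begin{proof}
By iteration we may assume $I=\{i\}$. Split the indices into $O(L)$ residue classes so that, within a class, $B+|\lambda_i|$ grows at least $4p$-fold from one polynomial to the next. Let $f$ be a member of a class and $g\ne0$ the sum of the earlier ones. In the expansion of $|g+f|^p$, the terms with exactly one factor $f$ or $\bar f$ have integral zero. With $z=\|f\|_p/\|g\|_p$, H\"older's inequality gives
\[
\|g+f\|_p^p/\|g\|_p^p\le(1+z)^p-pz\le(1+3pz^2)^{p/2}.
\]
Indeed, the middle term is at most $1+p^2z^2$ if $pz\le1$, and $(1+z)^2\le1+3pz^2$ otherwise. So $\|g+f\|_p^2\le\|g\|_p^2+3p\|f\|_p^2$. Iterate this and add the classes.
\end{proof}

Put $\gamma_{i+s}=\gamma_i$. For $c\in\ZZ^{2s}$ let $e_c(\gamma)$ be the function $\exp(\ii\sum_{i\le2s}c_i\gamma_it_i)$ of $t\in\RR^{2s}$. Call $c$ {\it simple} if $|c_i|+|c_{i+s}|=1$ for all $i\le s$. For $H\subset G$, let $|H|$ be the number of $1$-cells meeting $H$. For $H\subset G^2$, let $|H|$ be the number of products of two $1$-cells meeting $H$. Part (c) below is an analogue of the ``Beck gain'' for Haar functions [Be1], [BLV].

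\begin{lemma}\label{norms}
{\rm(a)} If $c$ is simple and $H\subset G$, then $\|\sum_Hw(\gamma)e_c(\gamma)\|_p\le L^C|H|^{1/2}$.

{\rm(b)} Let $H\subset G$ have diameter at most $D$, where $D\ge L^{3/2}$, and let $m_i\ge\log_2B'+2sD$ on $H$. Then the norm of $\sum_Hw(\gamma)e^{\ii\gamma_it}$ in $L^p(\mu_{B'})$ is at most $L^C|H|^{1/2}$.

{\rm(c)} If $c,c'$ are simple and $H\subset G^2$ consists of pairs of distinct vectors, then
\[
\Big\|\sum_{(\gamma,\gamma')\in H}w(\gamma)w(\gamma')e_c(\gamma)e_{c'}(\gamma')\Big\|_p\le L^C|H|^{1/2}.
\]

{\rm(d)} If $c\ne0$ and all $|c_i|\le2$, then $\|\sum_Gw(\gamma)^2e_c(\gamma)\|_p\le L^Cn^d\delta^{1/2}$.
\end{lemma}

\begin{proof}
(a) Use Lemma \ref{LP} with $D=1$ and Lemma \ref{basic}(a). For $H\subset G^2$ the same argument bounds $\sum_Hw(\gamma)w(\gamma')\exp(\ii\sum_{i\le s}(\gamma_it_i+\gamma'_it_{i+s}))$. All terms in the expansion of the $p$th power of the norm are nonnegative. Hence, for $H\subset G$ or $H\subset G^2$,
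\begin{equation}\label{exact}
{\rm weight}\{(h_k)\in H^p:\ h_1-h_2+\dots-h_p=0\}\le(L^C|H|^{1/2})^p .
\end{equation}

(b) A tuple contributes to the $p$th power only if $\zeta=\gamma^1-\gamma^2+\dots-\gamma^p$ satisfies $|\zeta_i|\le2B'$. By Lemma \ref{basic}(b) this forces $\zeta=0$. Apply \eqref{exact}.

(c) Split $H$ into $O(L)$ classes by distance. The first has distance at most $D=L^2$. Each of the others has distance in $(D,2D]$ for some $D\ge L^2$. Put $D'=[D/(8s^2)]$. In the variable $t_i$ or $t_{i+s}$ selected by $c$, the frequency is $\pm\gamma_i$ or $\pm\gamma_i\pm\gamma'_i$. By Lemma \ref{basic}(b), its absolute value is $2^{m_i(\gamma)+O(D)}$. So Lemma \ref{LP} reduces us to the case where $\gamma$ lies in one $D'$-cell. Then $\gamma'$ lies in $O(1)$ such cells, and we fix one of them. For the first class the trivial bound now suffices.

For the other classes, the differences $m_i(\gamma)-m_i(\gamma')$ have sum $O(L)$, and one of them exceeds $D$ in absolute value. So there is $i$ with $m_i(\gamma)-m_i(\gamma')\ge D/s-2D'$ throughout the two cells. Expand the $p$th power, and let $\zeta$, $\zeta'$ be the alternating sums of the first and of the second components. If $\zeta\ne0$, Lemma \ref{basic}(b) gives $|\zeta_i|>|\zeta'_i|+2B$, and the term vanishes. By symmetry it also vanishes if $\zeta'\ne0$. Apply \eqref{exact}.

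(d) We may assume that $c_i\ne0$ with $i\le s$. Let $f_k$ be the part of the sum with $[m_i]=k$. Trivially $\|f_k\|_p\le L^Cn^{d-1}$. For $k>L^2$, cover its terms by $O((n/k)^{d-1})$ cells of size $k/(4s)$. In each of these the terms meet $O(Lk^{d-1})$ $1$-cells. Dropping the other variables, and replacing $c_i$ by $1$ and $w^2$ by $w$, can only increase the norm. So (b) gives $\|f_k\|_p\le L^Cn^{d-1}k^{-(d-1)/2}$. By Lemma \ref{LP},
\[
\Big\|\sum f_k\Big\|_p^2\le L^Cn^{2d-2}\sum_{1\le k\le2n}k^{1-d}\le L^{C'}n^{2d}\delta.\qedhere
\]
\end{proof}

\medskip\noindent{\bf 2.5. Hermite moments.}
Let $t_1,\dots,t_{2s}$ be independent random variables whose characteristic functions vanish outside $[-B,B]$. We call $Y=\sum_GY_\gamma$ a {\it lattice sum} if each $Y_\gamma$ is a real-valued linear combination of the $e_c(\gamma)$, $c$ simple, with coefficients $O(w(\gamma))$. Let $v_\gamma$ be the constant term of $Y_\gamma^2$, and $v=\sum v_\gamma$. For example, $\tilde F$ is a lattice sum with $v=2^{-s}\sum a_\gamma^2\asymp n^d$.

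Define Hermite polynomials by $e^{zY-vz^2/2}=\sum_rH_r(Y;v)z^r/r!$. Then
\begin{equation}\label{herm}
H_r(Y;v)=\sum_q\ \sum_{\substack{\nu_1+\dots+\nu_q=r\\ \nu_j\ge1}}\frac{r!}{q!\,\nu_1!\cdots\nu_q!}\sum_{\substack{\gamma^1,\dots,\gamma^q\in G\\ \rm distinct}}\ \prod_jH_{\nu_j}(Y_{\gamma^j};v_{\gamma^j}).
\end{equation}
Call $j$ a {\it single} if $\nu_j=1$ and a {\it double} if $\nu_j=2$. The polynomial $H_\nu(Y_\gamma;v_\gamma)$ is a combination of the $e_c(\gamma)$ with $|c_i|\le\nu$, with coefficients at most $(C\nu w(\gamma))^\nu$. For $\nu=1$ only simple $c$ occur. For $\nu=2$ only $c\ne0$ occur, since $H_2=Y_\gamma^2-v_\gamma$. Hence, for $1\le r\le2L^3$,
\[
|\E H_r(Y;v)|\le L^{Cr}\max T .
\]
Here the maximum is over all such data $(\nu_j,c^j)_{j\le q}$, and $T$ is the sum of $\prod w(\gamma^j)^{\nu_j}$ over the tuples of distinct $\gamma^j\in G$ with
\begin{equation}\label{rel}
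\Big|\sum_jc^j_i\gamma^j_i\Big|\le B\qquad(1\le i\le2s).
\end{equation}

Suppose that $\{1,\dots,q\}$ is split into groups $I$, and that $(\gamma^j)_{j\in I}$ is restricted to a set $Z_I$. By the properties of $\mu_B$ and H\"older's inequality, these tuples contribute to $T$ at most
\begin{equation}\label{holder}
4^s\prod_I\Big\|\sum_{Z_I}\prod_{j\in I}w(\gamma^j)^{\nu_j}e_{c^j}(\gamma^j)\Big\|_{2r}.
\end{equation}
We say that a group of total multiplicity $\nu$ {\it gains} $\lambda$ if its factor here is at most $L^C\lambda n^{d\nu/2}$. By Lemma \ref{norms}, a single gains $1$ and a double gains $\delta^{1/2}$. Trivially, one index of multiplicity $\nu\ge3$ gains $n^{d-d\nu/2}$.

\begin{lemma}\label{allr}
For every lattice sum and $1\le r\le2L^3$, we have $|\E H_r(Y;v)|\le n^{dr/2-r/300}$.
\end{lemma}

\begin{proof}
It suffices to show that $T\le L^{Cr}n^{dr/2-r/256}$. Let $r_1$ be the number of singles. An index of multiplicity $\nu\ge2$ gains $n^{-\nu/6}$, so we may assume $r_1>r/2$.

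At the cost of a factor $r!$, assume that the singles are $1,\dots,r_1$ and that the numbers $k_j=m_1(\gamma^j)$, $j\le r_1$, decrease. Put $k_{r_1+1}=0$ and $g=n^{7/8}$. Call a single $j$ {\it tight} if $k_j-k_{j+1}\le g$. At the cost of a factor $2^r$, fix the set of tight indices.

Suppose that more than $r_1/4$ indices are tight. At least $r_1/8$ of them have the same parity. Group each of these $j$ with $j+1$, or leave it alone if $j=r_1$. By Lemma \ref{norms}(c) or (a), each such group gains $(g/n)^{1/2}=n^{-1/16}$. Together they gain $n^{-r/256}$.

Suppose that at most $r_1/4$ indices are tight. Choose first the vectors with $\nu_j\ge2$, and then $\gamma^1,\gamma^2,\dots$ in turn. Each choice has total weight $O(Ln^d)$. If $j$ is a single that is not tight, add the relations \eqref{rel} for $i=1$ and $i=s+1$. This gives $\gamma_1^j=z+O(n^C2^{-g}\gamma_1^j)$, where $z$ is determined by the earlier choices. By \eqref{sep}, any two candidates for $\gamma^j$ have distance $\gg g$, so there are only $O(n^{d/8})$ of them. Thus
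\[
T\le L^{Cr}n^{d(r-r_1)/2}\,n^{dr_1/4}\,n^{dr_1/8}\le L^{Cr}n^{dr/2-r/16}.\qedhere
\]
\end{proof}

For fixed $r$ we need sharper bounds. Lemma \ref{singles} serves general lattices, and Lemma \ref{cluster} regular ones.

\begin{lemma}\label{singles}
Fix $q\ge1$. Let $H\subset G$ have diameter at most $\rho$, where $L^2\le\rho\ll n$. For any signs $\epsilon_i^j$ and any $z\in\RR^s$, the tuples of distinct $\gamma^1,\dots,\gamma^q\in H$ with
\[
\Big|\sum_j\epsilon_i^j\gamma_i^j-z_i\Big|\le B\qquad(1\le i\le s)
\]
have total weight at most $L^C\rho^{d(q-1)/2}$.
\end{lemma}

\begin{proof}
We use induction on $q$. For $q=1$ there is at most one solution, by \eqref{adm}. For $q\ge2$, split the tuples into $O(L)$ classes: diameter at most $D=L^2$, or diameter in $(D,2D]$ with $L^2\le D\le\rho$. There are $O((\rho/D)^d)$ choices for the $D$-cell of $\gamma^1$. If $q=2$ there are only $O(1)$, since Lemma \ref{basic}(b) gives $m_i(\gamma^1)=\log_2(B+|z_i|)+O(D)$. So it suffices to prove the bound $L^CD^{d(q-1)/2}$ when this cell is fixed. For the first class this is trivial.

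In any other class, the numbers $m_i(\gamma^j)$ leave a gap longer than $D/q$ for some $i$. After splitting into $O(1)$ cases, we may fix $i$, a number $k$ and a nonempty proper subset $U$ of the indices such that
\[
m_i(\gamma^j)\ge k+D/(2q)\quad(j\in U),\qquad m_i(\gamma^j)\le k\quad(j\notin U),
\]
and we may confine each $\gamma^j$ to a fixed cell of size $D/(8qs)$. Then
\[
\Big|\sum_{j\in U}\epsilon_i^j\gamma_i^j-z_i\Big|\le B':=B+q2^k=2^{k+O(L)}.
\]
By H\"older's inequality for $\mu_{B'}$, as in \eqref{holder}, and Lemma \ref{norms}(b), the tuples $(\gamma^j)_{j\in U}$ with this property have weight at most $L^CD^{d\#U/2}$. Once they are chosen, the other vectors solve a system of the original form in a set of diameter $O(D)$. By induction they have weight at most $L^CD^{d(q-\#U-1)/2}$.
\end{proof}

\begin{lemma}\label{cluster}
Let $\Gamma$ be regular and $r$ fixed. Let $\gamma^1,\dots,\gamma^r\in G$, not necessarily distinct, satisfy $\E\prod_jX_{\gamma^j}(\tilde\theta)\ne0$. Suppose that the vectors indexed by $J\ne\emptyset$ have diameter at most $L^3$ and distance more than $L^2$ from all the others. Then $\#J$ is even, and $\sum_{j\in J}\epsilon_j\gamma^j=0$ for some signs $\epsilon_j$.
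\end{lemma}

\begin{proof}
Choose $i$ such that $m_i(\gamma^j)\ge n/(2s)$ for all $j\in J$. By hypothesis,
\[
\sum_{\epsilon\in\{\pm1\}^r}\epsilon_1\cdots\epsilon_r\,\E\exp\Big(\ii\tilde\theta_i\sum_j\epsilon_j\gamma_i^j\Big)\ne0 .
\]
In a nonzero term, $|\sum\epsilon_j\gamma_i^j|\le B$. Remove minimal vanishing subsums from $\sum\epsilon_j\gamma^j$ as long as possible. By Lemma \ref{sums}(a), the vectors left over have $m_i\le n/(4s)+O(L)$. So all of $J$ has been removed. By Lemma \ref{sums}(b), each removed subsum lies inside $J$ or outside $J$. Hence $\sum_J\epsilon_j\gamma^j=0$. If $\#J$ were odd, reversing the signs in $J$ would cancel the nonzero terms in pairs.
\end{proof}

\begin{lemma}\label{fixedr}
For fixed $r\ge1$ we have $|\E H_r(\tilde F;v)|\le L^Cn^{dr/2}(\eta+\delta^{r/4})$. For odd $r$ the term $\delta^{r/4}$ can be omitted.
\end{lemma}

\begin{proof}
Only the first $s$ variables occur. Suppose first that $\Gamma$ is not regular. If there is a single, choose the vectors with $\nu_j\ge2$ freely and apply Lemma \ref{singles} to the singles. This gives $T\le L^Cn^{d(r-1)/2}$. The same bound is trivial if there is no single and some $\nu_j\ge3$, since then $q\le(r-1)/2$. If all indices are doubles, then $r$ is even and together they gain $\delta^{r/4}$.

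Now let $\Gamma$ be regular. In a term of \eqref{herm}, join two vectors if their distance is at most $L^2$, and call the components {\it clusters}. The powers of $X_\gamma$ in $H_\nu$ have the parity of $\nu$. So, by Lemma \ref{cluster}, the term has expectation zero if some cluster has odd total multiplicity or consists of two singles. Discard these terms. For odd $r$ nothing is left. For even $r$, use the clusters as groups in \eqref{holder}. A cluster is either a double, which gains $\delta^{1/2}$, or has total multiplicity $\nu\ge4$. Clusters of the second kind have total weight at most $L^Cn^d$, so they gain $n^{d-d\nu/2}\le\delta^{\nu/4}$.
\end{proof}

\medskip\noindent{\bf 2.6. The characteristic function.}

\begin{lemma}\label{small}
Let $Y$ be a lattice sum with $v\asymp n^d$. Put $h_r=v^{-r/2}\E H_r(Y;v)$ and $r_0=2[L^3]$. Then, for $|t|\le L$,
\[
\E e^{\ii tY/\sqrt v}=e^{-t^2/2}\sum_{r=0}^{r_0}h_r\frac{(\ii t)^r}{r!}+O(|t|e^{-L^2}).
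\]
In particular, $\E e^{\ii tY/\sqrt v}\ll e^{-t^2/2}$ for $|t|\le L$.
\end{lemma}

\begin{proof}
By Lemma \ref{allr}, $|h_r|\le(Cn^{-1/300})^r$. So $\Psi(z)=e^{z^2/2}\sum_{r\le r_0}h_rz^r/r!$ is bounded by $e^{3L^2}$ on $|z|=2L$, and its $k$th Taylor coefficient is at most $e^{3L^2}(2L)^{-k}$ in absolute value. For $k\le r_0$ this coefficient equals $\E(Y/\sqrt v)^k/k!$, by the definition of $H_r$. Since $r_0$ is even, Taylor's formula gives $|\E e^{\ii tY/\sqrt v}-\Psi(\ii t)|\le3e^{3L^2}(|t|/2L)^{r_0}$.
\end{proof}

From now on $v$ and $h_r$ refer to $\tilde F$. For intermediate frequencies we use Weyl differencing, whose use for characteristic functions goes back to G\"otze [Go]. Here it leads to a lattice sum with a smaller $n$.

\begin{lemma}\label{middle}
If $L/\sqrt v\le|u|\le n^{-1/3}$, then $\E e^{\ii u\cR}\ll n^{-10}$.
\end{lemma}

\begin{proof}
Let $n'=[c_1(L/|u|)^{2/d}]$ with a small constant $c_1$, so that $n^{1/(2d)}\le n'\le n/2$. Put $h=2^{(n'-n)/s}$. By Lemma \ref{poisson}, $\E e^{\ii u\cR}=\E e^{\ii uF(\theta+h\xi)}+O(n^{-10})$. Fix $\theta$. Applying the Cauchy--Schwarz inequality in $\xi_1,\dots,\xi_s$ in turn, we get $|\E_\xi e^{\ii uF(\theta+h\xi)}|^{2^s}\le\E e^{\ii uF^*}$, where
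\[
F^*=\sum_{\gamma\in G}a_\gamma\prod_{i=1}^s\big(\sin(\gamma_i\theta_i+h\gamma_i\xi_i)-\sin(\gamma_i\theta_i+h\gamma_i\xi_{i+s})\big).
\]
The terms with some $h|\gamma_i|<1/B$ have total $L^1$ norm $O(n^s/B)$. Let $Y$ be the sum of the others.

The lattice $h\Lambda$ satisfies \eqref{adm} with $h^sN$ in place of $N$, that is, with $n'$ in place of $n$. The weights are unchanged. So $Y$ is a lattice sum for $h\Lambda$, with $2dA$ in place of $A$. Its parameter $v'$ is the sum of $a_\gamma^2$ over its terms, and $v'\asymp n'^d$ by Lemma \ref{basic}(a),(c). Thus $t=|u|\sqrt{v'}\asymp c_1^{d/2}L$, which is at most $\ln n'$ if $c_1$ is small. Lemma \ref{small} gives $\E e^{\ii uF^*}\ll e^{-cL^2}+n^s/B$, uniformly in $\theta$. Take the $2^s$th root and recall that $A=2^{s+6}$.
\end{proof}

For large frequencies we combine Roth's test with Haar functions on empty rectangles [Ro] with an induction on scales, in the spirit of Dolgopyat's method (cf.\ [DJ]).

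\begin{lemma}\label{large}
For all real $u$ we have $\E e^{\ii u\cR}\ll N^{-c\min(1,u^2)}$.
\end{lemma}

\begin{proof}
Fix $\theta_3,\dots,\theta_s$ and put $\rho=N\theta_3\cdots\theta_s/\det\Gamma$. It suffices to bound the conditional expectation by $O(\rho^{-c\min(1,u^2)})$ with $c\le1/2$. We may assume $\rho\ge1$ and $u\ne0$. As a function of $(t,z)=(\theta_1,\theta_2)$, almost everywhere
\[
\cR=\#\{p\in\mathcal P:\ p_1\le t,\ p_2\le z\}-\rho tz
\]
for a finite multiset $\mathcal P$. The points of $\mathcal P$ in a rectangle of area $a$ come from points of $\Gamma$ in four boxes of volume $O(a\rho)$. Let $M=2^{k_0}$ be the least power of two exceeding $C_1\rho\max(1,|u|)$, with $C_1$ large. By admissibility, every closed rectangle of area $1/M$ contains at most four points of $\mathcal P$. Also $\lambda:=|u|\rho/M\asymp\min(1,|u|)$ and $\lambda\le1$.

Put $\psi_t(z)=e^{\ii u\cR}$. Let $P_k$ be averaging in $z$ over the dyadic intervals of length $2^{-k}$, and let $Q_k=P_{k+1}-P_k$. Put $E_k=\iint|P_k\psi_t|^2\,dz\,dt\le1$. The conditional expectation is at most $E_0^{1/2}$ in absolute value.

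Let $0\le k\le k_0$, and let $I,J$ be dyadic intervals of lengths $2^k/M$ and $2^{-k}$. Write $\langle f\rangle$ for the mean over $J$. If $\chi$ has variation $O(1)$ on $J$, then $\langle|Q_{k+j}\chi|^2\rangle\ll2^{-j}$. Therefore
\begin{equation}\label{test}
\langle\psi_t\chi\rangle=\langle\psi_t\rangle\langle\chi\rangle+O(\Omega(t)),\qquad \Omega(t)=\sum_{j\ge0}2^{-j/2}\langle|Q_{k+j}\psi_t|^2\rangle^{1/2}.
\end{equation}
One of the eight open eighths $J'$ of $J$ is such that $I\times J'$ contains no point of $\mathcal P$. Let $\phi$ be $1$ on the left half of $J'$, $-1$ on the right half, and $0$ elsewhere. Let $t\mapsto t'=t\pm|I|/2$ exchange the halves of $I$. On $J'$, the ratio $\psi_{t'}/\psi_t$ is a constant of modulus one times $e^{-\ii u\rho(t'-t)z}$. Hence $|\langle\psi_{t'}\phi\rangle|=|\langle\psi_t\chi\rangle|$, where $\chi=\phi\,e^{-\ii u\rho(t'-t)z}$. Now $\langle\phi\rangle=0$, whereas $|\langle\chi\rangle|\asymp\lambda$ because $|u\rho(t'-t)||J|=\lambda/2$. So \eqref{test} yields $\lambda|\langle\psi_t\rangle|\ll\Omega(t)+\Omega(t')$.

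Square this, integrate over $I\times J$, and sum over $I$ and $J$. With $S_k=\sum_{j\ge0}2^{-j/2}E_{k+j}\le4$, the Cauchy--Schwarz inequality gives
\[
\lambda^2E_k\le C\sum_{j\ge0}2^{-j/2}(E_{k+j+1}-E_{k+j})=C(S_{k+1}-S_k).
\]
Since $E_k=S_k-2^{-1/2}S_{k+1}$, we get $S_k\le(1-c\lambda^2)S_{k+1}$. Thus $E_0\le S_0\le4(1-c\lambda^2)^{k_0}$, and $k_0\ge\log_2\rho$.
\end{proof}

\medskip\noindent{\bf 2.7. End of the proof of Theorem 2.}
We use Esseen's smoothing inequality.

\begin{known}[{[Pe, Ch.\ V, Theorem 2]}]
Let $V_1$ be a distribution function, and let $V_2$ be a differentiable function of bounded variation with the same limits at $\pm\infty$. Let $\hat V_1,\hat V_2$ be their Fourier--Stieltjes transforms. Then for $U>0$
\[
\sup|V_1-V_2|\ll\int_{-U}^U|\hat V_1(u)-\hat V_2(u)|\,\frac{du}{|u|}+\frac{\sup|V_2'|}U .
\]
\end{known}

Put $K=\E\tilde F^4-3(\E\tilde F^2)^2$. We have $\E\tilde F^2=v(1+h_2)$ and $K=v^2(h_4-3h_2^2)$. Since $\eta\le\delta^{1/2}$, Lemma \ref{fixedr} gives $h_2\ll L^C\delta^{1/2}$ and $h_4\ll L^C(\delta+\eta)$. By \eqref{approx},
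\begin{equation}\label{sig}
\sigma^2\sim v\asymp n^d,\qquad \varkappa=K/\sigma^4+O(n^{-10})\ll L^C(\delta+\eta).
\end{equation}
Let $\mathcal E=L^C(\delta^{3/2}+\eta)$ with $C$ large. Use Lemma \ref{fixedr} for $r<1000$ and Lemma \ref{allr} for $r\ge1000$. For $|t|\le L$ we obtain
\[
\sum_{r\le r_0}h_r\frac{(\ii t)^r}{r!}=1-\frac{h_2t^2}2+\frac{h_4t^4}{24}+O(|t|\mathcal E)
=e^{-h_2t^2/2}\Big(1+\frac{Kt^4}{24v^2}\Big)+O(|t|\mathcal E).
\]
By Lemma \ref{small} and \eqref{approx}, for $|u|\le L/\sqrt v$,
\[
\E e^{\ii u\cR}=e^{-\sigma^2u^2/2}\Big(1+\frac{\varkappa\sigma^4u^4}{24}\Big)+O(\sigma|u|\mathcal E).
\]
For $|u|\ge L/\sqrt v$ the main term is $O(n^{-10})$. So is the left side, by Lemmas \ref{middle} and \ref{large}. The main term is the transform of the function $V_2$ given by $V_2(\sigma t)=\Phi(t)-\frac\varkappa{24}(t^3-3t)\Phi'(t)$. Theorem C with $U=n^{10}$ completes the proof. \qed

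\medskip\noindent{\bf 2.8. The fourth cumulant.}
Here $X_\gamma$ means $X_\gamma(\tilde\theta)$. For $\gamma\ne\gamma'$ in $G$ we have $\E X_\gamma X_{\gamma'}=0$. Otherwise $||\gamma_i|-|\gamma'_i||\le B$ for all $i$. The distance would then be $O(L)$, contrary to \eqref{sep} for a coordinate with $m_i\ge n/(2s)$. Therefore
\begin{equation}\label{K}
K=3W+\sum_Ga_\gamma^4k_\gamma+S,\qquad W=\sum_{\gamma\ne\gamma'}a_\gamma^2a_{\gamma'}^2\Cov(X_\gamma^2,X_{\gamma'}^2).
\end{equation}
Here $k_\gamma=\E X_\gamma^4-3(\E X_\gamma^2)^2$, and $S$ is the sum of $\E\prod_{j\le4}a_{\gamma^j}X_{\gamma^j}$ over the quadruples that do not split into two pairs of equal vectors. The middle sum is $O(n^d)$. We write $K(\bx)$, $W(\bx)$ to show the dependence on $\bx$, and $\overline K$ for the mean of $K(\bx)$ over $\RR^s/\Gamma$.

\begin{lemma}\label{S}
We have $S\ll L^Cn^{3d/2}$. If $\Gamma$ is regular, then $S\ll n^d$ and
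\begin{equation}\label{mean}
8\overline K-K(0)=3W(0)+2\sum_Gb_\gamma^4k_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
In each quadruple of $S$ some vector occurs exactly once. So the first bound follows from Lemma \ref{singles}, as in Lemma \ref{fixedr}.

Let $\Gamma$ be regular. By Lemma \ref{cluster}, a contributing quadruple is one cluster and satisfies a relation $\sum\epsilon_j\gamma^j=0$. No proper subsum vanishes, since the quadruple would then split into equal pairs. Hence the signs are unique up to a common factor. If $[\max\ell(\gamma^j)]=l$, the diameter is $O(l)$ by Lemma \ref{sums}(b). So there are $O(l^Cn^d)$ choices for the four $1$-cells. The vector with the largest $\ell$ has weight $O(2^{-l})$, and it is determined by the others and the signs. By Lemma \ref{basic}(a), $S\ll n^d\sum_ll^C2^{-l}\ll n^d$.

Finally, the mean of $\prod_{j\le4}\cos\langle\gamma^j,y\rangle$ over $\bx$ is $\frac1{16}\#\{\epsilon:\sum\epsilon_j\gamma^j=0\}$. For the terms of the three sums in \eqref{K} it equals $1/4$, $3/8$ and $1/8$ respectively. This gives \eqref{mean}.
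\end{proof}

\begin{lemma}\label{W}
{\rm(a)} If $\Gamma$ is algebraic or $s\ne3$, then $W\ll n^{2d-2}$.

{\rm(b)} If $s\ge4$, then $W\gg n^{2d-2}$.

{\rm(c)} If $\Gamma$ is algebraic, $s\ge3$ and $\bx=0$, then $W\sim sd^2\sigma^4/\ln^2N$.
\end{lemma}

\begin{proof}
(a) Put $\mathcal C(\lambda,\lambda')=\Cov(\sin^2\lambda\tilde\theta_1,\sin^2\lambda'\tilde\theta_1)$. The characteristic function of $\tilde\theta_1$ is $O(1/|\lambda|)$. So for $\lambda\ge\lambda'>0$,
\[
\mathcal C(\lambda,\lambda')\ll\min\big(\lambda'^2,(1+\lambda-\lambda')^{-1}\big).
\]
Write $f_j=\sin^2\gamma_j\tilde\theta_j$ and $f'_j=\sin^2\gamma'_j\tilde\theta_j$. Telescoping gives
\begin{equation}\label{tel}
\Cov(X_\gamma^2,X_{\gamma'}^2)=\sum_{i=1}^s\mathcal C(|\gamma_i|,|\gamma'_i|)\prod_{j<i}\E f_jf'_j\prod_{j>i}\E f_j\,\E f'_j .
\end{equation}
Fix $i$. Let $\Sigma_{k,k'}$ be the sum of $w(\gamma)^2w(\gamma')^2|\mathcal C(|\gamma_i|,|\gamma'_i|)|$ over the pairs with $|\gamma_i|>|\gamma'_i|$, $[m_i(\gamma)]=k$ and $[m_i(\gamma')]=k'$. We claim that
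\begin{equation}\label{dom}
\Sigma_{k,k'}\le\epsilon_{k,k'}\,n^{2d-2},\qquad\sum_{k\ge k'}\epsilon_{k,k'}<\infty,
\end{equation}
with $\epsilon_{k,k'}$ independent of $\bN$. This implies (a).

Let $k_1$ be a large constant. If $k<k_1$ or $|\gamma_i|-|\gamma'_i|>2^{k/2}$, then $\mathcal C\ll2^{-\max(|k|,|k'|)/2}$, and \eqref{row} suffices. For the other pairs $k'\in\{k-1,k\}$. By \eqref{row}, those with $\max(\ell(\gamma),\ell(\gamma'))>\sqrt k$ contribute $O(2^{-\sqrt k}n^{2d-2})$.

For the rest, fix $\gamma$ and consider it together with all its partners $\gamma'$. Any two of these vectors have distance at least $D_k$, where $D_k=ck$ by \eqref{sep}. For algebraic $\Gamma$ we may take $D_k=k^2$, by Lemma \ref{baker}. Their positions satisfy $m_i=k+O(1)$ and $\sum_jm_j=n+O(\sqrt k)$. So $\gamma$ has no partner if $d=1$, and $O((n/D_k)^{d-1})$ partners if $d\ge2$. In the latter case the contribution is $O(n^{2d-2}D_k^{1-d})$, and $\sum D_k^{1-d}$ converges under our hypothesis. This proves \eqref{dom}.

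(b) Let $V=\sum_Ga_\gamma^2X_\gamma(\theta)^2$. Then $W=\Var V+O(n^d)$, and $n^d=o(n^{2d-2})$. For $\lambda>0$ put
\[
g(\lambda)=\E\sin^2\lambda\theta_1=\frac12-\frac{\sin2\lambda}{4\lambda}=\frac12{\bf1}_{\lambda\ge1}+O(\min(\lambda^2,\lambda^{-1})).
\]
For a fixed small $\epsilon>0$, \eqref{row} and Lemma \ref{basic}(c) give
\[
\E V-\E[V\,|\,\theta_1\le\epsilon]=\sum_Ga_\gamma^2\big(g(\gamma_1)-g(\epsilon\gamma_1)\big)\prod_{i\ge2}g(|\gamma_i|)\ge\big(c\ln(1/\epsilon)-C\big)n^{d-1},
\]
with $c,C$ independent of $\epsilon$. Choose $\epsilon$ so that the last bracket exceeds $1$. Then $\Var V\ge\epsilon n^{2d-2}$.

(c) The units that preserve $M^\perp$ act on $(\Lambda\setminus\{0\})/\pm1$. The value $b_\gamma^2$ is constant on each orbit and independent of $\bN$, and only finitely many orbits have $\ell$ below a given bound [BS]. The map $\gamma\mapsto(\ln|\gamma_j|)_j$ takes each orbit bijectively onto a translate of a fixed lattice $\mathcal L$ in the hyperplane $\Pi=\{\sum t_j=0\}$.

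The coordinate $t_i$ is injective on $\mathcal L$, which has rank $d\ge2$. So its values on $\mathcal L$ are dense in $\RR$. Hence the subspace $\Pi\cap\{t_i=0\}$ is dense in the torus $\Pi/\mathcal L$, and its translates are uniformly distributed there, uniformly in the translate. The points of an orbit in $G$ can therefore be counted asymptotically by volume, even under the restriction that $\ln|\gamma_i|$ lies in a fixed bounded interval $J$. Sum over the orbits, using \eqref{row} for those with large $\ell$. For some $\beta=\beta(\Gamma)>0$ we get
\begin{equation}\label{equi}
\sum_Gb_\gamma^2\sim\beta\ln^dN,\qquad\sum_{\gamma\in G,\ \ln|\gamma_i|\in J}b_\gamma^2\sim d\beta|J|\ln^{d-1}N .
\end{equation}

Consider the contribution to $W$ of the $i$th term of \eqref{tel}. By \eqref{dom}, we may restrict it to $|\gamma_i|,|\gamma'_i|\in[1/Z,Z]$, and let first $N$ and then $Z$ tend to infinity. Apart from pairs contributing $O_Z(L^Cn^{2d-3})$, the numbers $|\gamma_j|$, $|\gamma'_j|$ and $||\gamma_j|-|\gamma'_j||$ exceed $B$ for all $j\ne i$. Then the other $d$ factors in \eqref{tel} equal $1/4$. By \eqref{equi}, for fixed $Z$ the contribution divided by $\ln^{2d-2}N$ tends to
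\[
4^{-d}d^2\beta^2\,\Var\int_{1/Z}^Z\sin^2(\lambda\theta_1)\frac{d\lambda}\lambda .
\]
As $Z\to\infty$, the integral is $\frac12\ln(Z\theta_1)+{\rm const}+o(1)$ in $L^2$, and $\Var\ln\theta_1=1$. Summing over $i$, we get $W\sim s4^{-s}d^2\beta^2\ln^{2d-2}N$. It remains to note that $\sigma^2\sim2^{-s}\beta\ln^dN$, by \eqref{sig} and \eqref{equi}.
\end{proof}

\medskip\noindent{\bf 2.9. End of the proofs of Theorems 1 and 3.}
Under the hypothesis of Theorem 1, either $\Gamma$ is regular or $d\ge5$. So the error in Theorem 2 is $o(\delta)$. By \eqref{K} and Lemma \ref{S},
\[
K=3W+O(n^d)\quad(s=2,3),\qquad K=3W+o(n^{2d-2})\quad(s\ge4).
\]
By Lemma \ref{W}(a) and \eqref{sig}, $\varkappa\ll n^{-2}+n^{-d}\ll\delta$. Theorem 2 now gives $\Delta(\bN,\bx)\ll\delta$.

If $s\ge4$, Lemma \ref{W}(b) gives $\varkappa\gg\delta$ for every $\bx$. If moreover $\Gamma$ is algebraic and $\bx=0$, Lemma \ref{W}(c) gives $\varkappa\sim3s(s-1)^2/\ln^2N$. Together with Theorem 2, this proves Theorem 3.

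Let $s=2$ or $3$. If all $|\gamma_i|>B$, then $k_\gamma=(3/8)^s-3/4^s$. This equals $-3/64$ for $s=2$ and $3/512$ for $s=3$. The other $\gamma$ contribute $O(Ln^{d-1})$ to the last sum in \eqref{mean}, while $\sum_Gb_\gamma^4\asymp n^d$. By Lemma \ref{W}, $W(0)=O(1)$ for $s=2$ and $W(0)>0$ for $s=3$. In both cases \eqref{mean} gives $|8\overline K-K(0)|\gg n^d$. Hence $|\varkappa|\gg n^{-d}=\delta$ for some $\bx$.

Finally, take any $\bx$ with $|\varkappa|\gg\delta$, any $\alpha>0$ and any real $\beta$. Put
\[
\epsilon=\sup_t\big|\P(\cR<(\alpha t+\beta)\sigma)-\Phi(t)\big|.
\]
We must show that $\epsilon\gg\delta$, so we may assume $\epsilon\le\delta$. Then $\Phi(\alpha t+\beta)=\Phi(t)+O(\delta)$, and taking $t=0,1$ gives $\beta,\alpha-1\ll\delta$. By Theorem 2 and Taylor's formula,
\[
\beta+(\alpha-1)t-\frac\varkappa{24}(t^3-3t)=O(\epsilon)+o(\delta)\qquad(|t|\le1).
\]
The leading coefficient of this cubic obeys the same bound, so $\epsilon\gg\delta$. Theorem 1 is proved. \qed

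\bigskip\noindent{\bf Bibliography.}

\begin{list}{}{\leftmargin=1.2cm\itemindent=-1.2cm\itemsep=1pt}
\item{} [BW] Baker, A., W\"ustholz, G., Logarithmic forms and group varieties, J. Reine Angew. Math. 442 (1993), 19--62.
\item{} [Be1] Beck, J., A two-dimensional van Aardenne-Ehrenfest theorem in irregularities of distribution, Compositio Math. 72 (1989), 269--339.
\item{} [Be2] Beck, J., Randomness in lattice point problems, Discrete Math. 229 (2001), 29--55.
\item{} [BV] B\'enard, T., Varj\'u, P. P., Exponential multiple mixing for commuting automorphisms of a nilmanifold, arXiv:2201.02556.
\item{} [BLV] Bilyk, D., Lacey, M. T., Vagharshakyan, A., On the small ball inequality in all dimensions, J. Funct. Anal. 254 (2008), 2470--2502.
\item{} [BS] Borevich, Z. I., Shafarevich, I. R., Number Theory, Academic Press, New York, 1966.
\item{} [BU] Bromberg, M., Ulcigrai, C., A temporal central limit theorem for real-valued cocycles over rotations, arXiv:1705.06484.
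\item{} [DJ] Dyatlov, S., Jin, L., Dolgopyat's method and the fractal uncertainty principle, Anal. PDE 11 (2018), 1457--1485.
\item{} [Ev] Evertse, J.-H., On sums of $S$-units and linear recurrences, Compositio Math. 53 (1984), 225--244.
\item{} [Go] G\"otze, F., Asymptotic expansions for bivariate von Mises functionals, Z. Wahrsch. Verw. Gebiete 50 (1979), 333--355.
\item{} [Le1] Levin, M. B., On the Gaussian limiting distribution of lattice points in a parallelepiped, Unif. Distrib. Theory 11 (2016), no. 2, 45--89. Statements are quoted from arXiv:1307.2076.
\item{} [Le2] Levin, M. B., On the upper bound of the $L_p$ discrepancy of Halton's sequence and the Central Limit Theorem for Hammersley's net, arXiv:1806.11498.
\item{} [Le3] Levin, M. B., Central Limit Theorem for $(t,s)$-sequences, I, arXiv:2012.14004.
\item{} [Pe] Petrov, V. V., Sums of Independent Random Variables, Springer, Berlin, 1975.
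\item{} [Ro] Roth, K. F., On irregularities of distribution, Mathematika 1 (1954), 73--79.
\item{} [Skr] Skriganov, M. M., Constructions of uniform distributions in terms of geometry of numbers, Algebra i Analiz 6 (1994), no. 3, 200--230.
\end{list}

\end{document}
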